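\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fin}{\mathfrak{i}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Dc}{D_{\mathrm{cris}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Art}{Art}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Kummer-faithfulness for arbitrary algebraic extensions\\ of $p$-adic fields}
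\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an algebraic extension $K$ of
$\Q_p$, Galois or not, to be Kummer-faithful. For a subfield of a $p$-adic Lie
extension, of dimension $N$ and with finite residue field, the condition is a test
on the simple quotients of one representation of dimension less than $2^N$, built
from the Sen operator. We carry out this test for the division fields of all
one-dimensional formal groups of finite height, and for a family of non-Galois
towers. The latter contains fields which are not Kummer-faithful, although every
semi-abelian variety over them has finite torsion. We also show that a Galois
extension with quasi-finite residue field is Kummer-faithful unless it contains one
of countably many explicit $\Z_p$-extensions of $\Q_p$, and that this list cannot be
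shortened.
\end{abstract}

\tableofcontents

\section{Introduction}

Many reconstruction arguments in anabelian geometry need Kummer maps to be
injective. Mochizuki \cite{Mo15} singled out the base fields for which this holds.
He calls a perfect field $K$ {\it Kummer-faithful} when $\bigcap_{n>0}nA(L)=0$ for
all finite extensions $L/K$ and all semi-abelian varieties $A/L$. Hoshi \cite{Ho17}
proved a form of the Grothendieck conjecture for affine hyperbolic curves over such
fields. Finite extensions of $\Q_p$ are Kummer-faithful, and one wants to know which
infinite algebraic extensions are.

The closest earlier work is that of Ozeki \cite{Oz25}. For a {\it Galois} extension
$K$ of a $p$-adic field, he characterized Kummer-faithfulness by finiteness of
torsion \cite[Theorem 1.3]{Oz25}. In particular, such a $K$ is Kummer-faithful with
finite residue field exactly when all abelian varieties have finite torsion over all
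finite extensions of $K$. He left open whether this finiteness implies
Kummer-faithfulness for non-Galois $K$ \cite[Section 3.2]{Oz25}. For the Lubin--Tate
extension $k_\pi$ of a field $k$ Galois over $\Q_p$, he gave an explicit necessary
condition for the failure of Kummer-faithfulness and a partial converse
\cite[Theorem 1.1]{Oz25}, and he asked whether the full converse holds. His results
build on finiteness theorems for particular towers, due to Imai \cite{Im75},
Kubo--Taguchi \cite{KT13} and himself \cite{Oz20}, \cite{Oz23}. More recently,
Yamamura \cite{Ya26} treated complete discretely valued fields whose residue fields
are algebraic over $\F_p$, and Ozeki--Yoshida \cite{OY26} described the torsion of
certain abelian varieties over Galois extensions with pro-nilpotent inertia.

In this paper, we treat all algebraic extensions of $\Q_p$. For a power $q$ of $p$,
let $W(q)\subset\Qbar$ be the set of algebraic integers all of whose complex
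conjugates have absolute value $\sqrt q$. Let $k$ be a $p$-adic field with residue
cardinality $q=p^f$. The {\it Frobenius} of a crystalline representation $V$ of $G_k$
is the linear operator $\varphi^f$ on $\Dc(V^\vee)$. We call $V\ne0$ a {\it Weil
representation} if it is crystalline, its Hodge--Tate weights lie in $\{0,1\}$, and
its Frobenius is semisimple with eigenvalues in $W(q)$. A {\it test representation}
is a Weil representation or $\Q_p(1)$. As usual, $H^1_g(k,V)\subset H^1(k,V)$ consists
of the classes of de Rham extensions of $\Q_p$ by $V$.

\begin{theorem}\label{general}
An algebraic extension $K$ of $\Q_p$ is Kummer-faithful if and only if both of the
following hold.
\begin{itemize}
\item[{\rm (T)}] Each prime $\ell\ne p$ has finite exponent in the supernatural
number $[K:\Q_p]$.
\item[{\rm (P)}] For every $p$-adic field $k$ and every test representation $V$ of
$G_k$, we have $H^0(Kk,V)=0$, and the restriction $H^1_g(k,V)\to H^1(Kk,V)$ is
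injective.
\end{itemize}
\end{theorem}

Condition (P) involves uncountably many representations. Our main result reduces it
to one finite test in each $p$-adic Lie extension. Let $k\subset K\subset\tilde K$,
where $\tilde K/k$ is a $p$-adic Lie extension. Let $\fh\subset\fg$ be the Lie
algebras of $\Gal(\tilde K/K)\subset\Gal(\tilde K/k)$, and put $N=\dim\fg/\fh$. Let
$\Theta\in\fg\otimes\mathbb{C}_p$ be the Sen operator and $U$ the enveloping algebra
of $\fg$. Let $J$ be the smallest two-sided ideal of $U$ with
$\Theta^2-\Theta\in J\otimes\mathbb{C}_p$. We define the $\fg$-module
\[
M_K:=\fg U/(J+U\fh).
\]
A finite-dimensional $\fg$-module integrates to a representation of $G_{k'}$ for
every large enough finite extension $k'/k$. We call it a {\it test module} if it
gives a test representation for some $k'$.

\begin{theorem}\label{Lie}
\begin{itemize}
\item[{\rm (1)}] An algebraic extension $K$ of $\Q_p$ is Kummer-faithful if and only
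if it satisfies {\rm (T)} and $K\cap\tilde K$ is Kummer-faithful for every $p$-adic
Lie extension $\tilde K/\Q_p$.
\item[{\rm (2)}] Let $k\subset K\subset\tilde K$ be as above. If the residue field of
$K$ is infinite, then $K$ is not Kummer-faithful. If it is finite, then
\[
\dim_{\Q_p}M_K\le 2^N-1,
\]
and $K$ is Kummer-faithful if and only if no simple quotient of $M_K$ is a test
module.
\end{itemize}
\end{theorem}

The bound is attained for every $N$ (Remark \ref{attained}). We carry out the test
in two families. First let $F$ be any one-dimensional formal group of finite height
over $\cO_k$. Enlarging $k$, we assume that all its endomorphisms are defined over
$\cO_k$. Then $E=\End(F)\otimes\Q$ is a $p$-adic field. Put $m=\dim_EV_p(F)$, and let
$P\in E[T]$, of degree $m$, be the characteristic polynomial of the Frobenius of the
$E$-linear representation $V_p(F)$. Let $\Gamma_E$ be the set of $\Q_p$-embeddings
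$E\hookrightarrow\Qbar$. For $\sigma\in\Gamma_E$, let
$a_{\sigma,1},\dots,a_{\sigma,m}$ be the roots of $\sigma P$.

\begin{theorem}\label{formal}
The field $k(F[p^\infty])$ fails to be Kummer-faithful if and only if one of the
following holds.
\begin{itemize}
\item[{\rm (a)}] $q^{-1}\prod_{\sigma,j}a_{\sigma,j}$ is a root of unity.
\item[{\rm (b)}] There are integers $0\le r_\sigma\le m$ $(\sigma\in\Gamma_E)$ such
that $\prod_\sigma\prod_{j\in I_\sigma}a_{\sigma,j}\in W(q)$ for every choice of
subsets $I_\sigma\subset\{1,\dots,m\}$ with $\#I_\sigma=r_\sigma$.
\end{itemize}
\end{theorem}

For a Lubin--Tate group we have $E=k$, $m=1$ and $P=T-\pi$. Thus $k_\pi$ fails to be
Kummer-faithful exactly when $q^{-1}\Nr_{k/\Q_p}(\pi)$ is a root of unity, or
$\prod_\sigma\sigma(\pi)^{r_\sigma}\in W(q)$ for some $r_\sigma\in\{0,1\}$. This
special case answers Ozeki's question affirmatively, with no assumption on $k$. (For
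$p=2$, both roots of unity $\pm1$ must be allowed.)

The second family consists of non-Galois fields.

\begin{theorem}\label{tower}
Let $F$ be the Lubin--Tate group over $\cO_k$ for a uniformizer $\pi$, and let
$x_0\in F(\mathfrak{m}_k)$ be a point of infinite order. Choose $x_n$ with
$[\pi](x_{n+1})=x_n$, and put $K=k(x_1,x_2,\dots)$.
\begin{itemize}
\item[{\rm (1)}] The residue field of $K$ is finite, and $A(L)_{\rm tor}$ is finite
for every finite extension $L/K$ and every semi-abelian variety $A/L$.
\item[{\rm (2)}] $K$ fails to be Kummer-faithful if and only if either $\pi\in W(q)$,
or $k=\Q_p$ and $\pi/p$ is a root of unity.
\item[{\rm (3)}] If $\pi\in W(q)$, then $K$ is torally Kummer-faithful.
\end{itemize}
\end{theorem}

For example, the root of $T^2-T+p$ in $p\Z_p$ is a uniformizer of $\Q_p$ lying in
$W(p)$. Hence finiteness of torsion does not imply Kummer-faithfulness for non-Galois
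fields, even when tori have no divisible points. This settles the other problem of
\cite{Oz25} mentioned above. It also shows that the condition on $H^1_g$ cannot be
omitted from Theorem \ref{general}.

Finally we consider Galois extensions with arbitrary Galois group. Put
$\mathcal{W}=\bigcup_{w\ge1}W(p^w)$. For $\nu\in\mathcal{W}\cap p\Z_p$, there is a
unique $\Z_p$-extension $Z_\nu$ of $\Q_p$ such that $\nu$ is a norm from each of its
finite layers. We call these countably many fields {\it exceptional}. An algebraic
extension of $\F_p$ is {\it quasi-finite} if every prime has finite exponent in its
degree. The residue field of a Kummer-faithful algebraic extension of $\Q_p$ is
quasi-finite \cite[Proposition 3.3]{Oz25}.

\begin{theorem}\label{Galois}
\begin{itemize}
\item[{\rm (1)}] Let $K$ be a Galois extension of a $p$-adic field, with quasi-finite
residue field. The following are equivalent, and they imply that $K$ is
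Kummer-faithful.
\begin{itemize}
\item[{\rm (a)}] $K$ contains no exceptional $\Z_p$-extension.
\item[{\rm (b)}] $H^i(\mathcal{X}_{\Qbar},\Q_p)^{G_{Kk}}=0$ for every $p$-adic field
$k$, every smooth projective $\cO_k$-scheme $\mathcal{X}$ and every $i\ge1$.
\end{itemize}
\item[{\rm (2)}] Each exceptional $\Z_p$-extension lies in a Lubin--Tate extension
which is not Kummer-faithful and contains no other $\Z_p$-extension of $\Q_p$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{examples}
A Galois extension $K$ of a $p$-adic field $k$ is Kummer-faithful in each of the
following cases.
\begin{itemize}
\item[{\rm (i)}] The maximal abelian subextension of $K/k$ is finite.
\item[{\rm (ii)}] Some $x\in k^\times$ of positive valuation is a norm from every
finite subextension of $K/k$, and no positive power of $\Nr_{k/\Q_p}(x)$ lies in
$\mathcal{W}$.
\item[{\rm (iii)}] $K$ is the maximal Galois extension of $k$ fixed by $\sigma$,
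where $\sigma\in G_k$ lies outside a certain set of Haar measure zero.
\end{itemize}
\end{corollary}

Conditions like (ii) appear in \cite{Oz20} and \cite{Oz23} for Lubin--Tate extensions
and related abelian or metabelian towers. Case (iii) is a local analogue of theorems
of Ohtani \cite{Oh22} and Asayama--Taguchi \cite{AT24} over number fields.

\vspace{5mm}
\noindent
{\bf Notation.}
By a $p$-adic field we mean a subfield of a fixed $\Qbar$ which is finite over
$\Q_p$. For such a field $k$, we write $\cO_k$, $\mathfrak{m}_k$, $q=p^f$ and $k_0$
for its integer ring, maximal ideal, residue cardinality and maximal unramified
subfield. We put $G_K=\Gal(\Qbar/K)$ and $C=\mathbb{C}_p$, and a subscript $C$ means
$\otimes_{\Q_p}C$. Representations are continuous and finite-dimensional, over $\Q_p$
unless otherwise stated. The cyclotomic character $\chi$ has Hodge--Tate weight $1$
and Frobenius $q$. The Artin map $\Art$ sends uniformizers to arithmetic Frobenius
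elements. A field is {\it torally Kummer-faithful} if it satisfies the definition of
Kummer-faithfulness with $A$ restricted to tori.

\section{General theory for test representations}

In this section, we collect the known results that we use, and we realize every Weil
representation inside the Tate module of an abelian variety.

\subsection{Preliminaries}

Passing from $k$ to a finite extension of residue degree $f'$ raises the Frobenius to
the power $f'$, and $\alpha\in W(q)$ if and only if $\alpha^{f'}\in W(q^{f'})$. Hence
a crystalline representation is a Weil representation if and only if its restriction
to an open subgroup is one. Non-zero subquotients of test representations are test
representations. In particular, no non-zero vector of a test representation is fixed
by an open subgroup.

If $X$ is a $p$-divisible group over $\cO_k$, then $V_p(X)$ is crystalline with
weights in $\{0,1\}$, and $\Dc(V_p(X)^\vee)$ is the Dieudonn\'e isocrystal of its
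special fibre $\bar X$ \cite{Fo82}. So, by Weil's theorems, $V_p(B)$ is a Weil
representation for every non-zero abelian variety $B/k$ with good reduction.

Let $A/k$ be a semi-abelian variety and $L/k$ an algebraic extension. The group
$A(L)[p^\infty]$ is infinite if and only if it contains $\Q_p/\Z_p$, that is, if and
only if $V_p(A)^{G_L}\ne0$. Let $\kappa_L\colon A(L)\to H^1(L,V_p(A))$ be the Kummer
map. If $x$ is $p$-divisible in $A(L)$, then it has a compatible system of $p$-power
division points in $A(L)$, since the groups $A[p^n]$ are finite. So $\kappa_L(x)=0$.
Conversely, if $\kappa_L(x)=0$, then some $p^mx$ has trivial class in $H^1(L,T_p(A))$,
and hence is $p$-divisible in $A(L)$.

We use the following facts on an abelian variety $A/k$.
\begin{itemize}
\item[(A1)] $A(k)$ has a subgroup of finite index isomorphic to a power of $\Z_p$
\cite{Ma55}. The map $\kappa_k$ induces $A(k)\otimes\Q\simeq H^1_g(k,V_p(A))$
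\cite[Example 3.11]{BK90}.
\item[(A2)] After a finite extension of $k$, the variety $A$ is semistable and
$A(\Qbar)=S(\Qbar)/\Lambda$ as $G_k$-modules \cite[Theorem 1.2]{BX96}. Here $S$ is an
extension of an abelian variety with good reduction by a split torus, and
$\Lambda\subset S(k)$ is free of finite rank. This gives an exact sequence
\[
0\to V_p(S)\to V_p(A)\to\Lambda\otimes\Q_p\to0.
\]
The composition factors of $V_p(S)$ are test representations.
\item[(A3)] In (A2), every crystalline subrepresentation of $V_p(A)$ lies in
$V_p(S)$. Indeed, the monodromy operator on $D_{\rm st}(V_p(A))$ is given by the
monodromy pairing \cite{CI99}. This pairing is non-degenerate, so the kernel of the
operator is $D_{\rm st}(V_p(S))$.
\end{itemize}

The next lemma is standard.

\begin{lemma}\label{HTdR}
Let $0\to V\to W\to\Q_p\to0$ be an exact sequence of representations of $G_k$. If $V$
is de Rham and $W$ is Hodge--Tate with non-negative weights, then $W$ is de Rham.
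\end{lemma}

\begin{proof}
We have $H^1(k,C(j))=0$ for $j\ge1$ \cite{Ta67}, and hence $H^1(k,W\otimes C(j))=0$
for $j\ge1$. By successive approximation, the map
$(W\otimes B_{\rm dR}^+)^{G_k}\to(W\otimes C)^{G_k}$ is surjective. Since $W$ is
Hodge--Tate, some element of $(W\otimes C)^{G_k}$ has non-zero image in $C$. A lift of
it lies in $D_{\rm dR}(W)$ but not in $D_{\rm dR}(V)$. So
$\dim D_{\rm dR}(W)\ge\dim V+1$.
\end{proof}

\subsection{Realization by abelian varieties}

The converse results in \cite{Oz25} use CM liftings, which only produce abelian
representations. We use Serre--Tate theory instead, as Volkov \cite{Vo05} did in her
description of the tamely potentially crystalline Tate modules over $\Q_p$. Since we
only need a direct summand, no polarizability hypothesis is required.

\begin{proposition}\label{realize}
Every Weil representation $V$ of $G_k$ is a direct summand of $V_p(A)$ for some
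abelian variety $A/k$ with good reduction.
\end{proposition}

\begin{proof}
{\bf Step 1.} Every crystalline representation with weights in $\{0,1\}$ is the
rational Tate module of a $p$-divisible group over $\cO_k$ (\cite{Br00} for $p>2$, and
\cite[Corollary 2.2.6]{Ki06} in general). Write $V=V_p(X_1)$.

Isocrystals over $\F_q$ are modules over the twisted Laurent polynomial ring
$R=k_0[\varphi^{\pm1}]$, in which $\varphi^f$ is central. For a monic irreducible
$Q\in\Q_p[T]$ other than $T$, the ring $R/Q(\varphi^f)R$ is a cyclic algebra over
$\Q_p[T]/(Q)$, and hence is simple. So an isocrystal with semisimple $\varphi^f$ is a
direct sum of simple ones, each determined by the polynomial $Q$ that kills it. By
Honda's theorem \cite{Ho68}, every element of $W(q)$ is a Frobenius eigenvalue of an
abelian variety over $\F_q$. The Frobenius of such a variety is semisimple. Hence
there are an abelian variety $\bar A$ and a $p$-divisible group $\bar X_2$ over $\F_q$
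such that $\bar A[p^\infty]$ is isogenous to $\bar X_1\times\bar X_2$.

Lift $\bar X_2$ to $X_2$ over $\cO_k$, which is possible by Grothendieck's theorem
\cite{Il85}. Put $X=X_1\times X_2$ and $Y=X\times X^t$, where $t$ denotes the dual.
Dividing $\bar A\times\bar A^t$ by a finite subgroup scheme, we obtain an abelian
variety $\bar B/\F_q$ with $\bar B[p^\infty]=\bar Y$. The isomorphism
$\lambda_0\colon Y\to Y^t$ given by $(x,y)\mapsto(y,-x)$ satisfies
$\lambda_0^t=-\lambda_0$.

{\bf Step 2.} We arrange that $\bar\lambda_0$ comes from a $\Q$-polarization, that is,
a positive rational multiple of a polarization. Let $\Sigma$ be the space of
symmetric elements of $\Hom(\bar B,\bar B^t)\otimes\Q$. Tate's theorem \cite{WM71}
gives $\Hom(\bar B,\bar B^t)\otimes\Q_p=\Hom(\bar Y,\bar Y^t)\otimes\Q$. It identifies
$\Sigma\otimes\Q_p$ with the space of $s$ satisfying $s^t=-s$; see
\cite[Section 1.4.3]{CCO14} for the sign. Consider the analytic map
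\[
(\End(\bar Y)\otimes\Q)^\times\to\Sigma\otimes\Q_p,\qquad g\mapsto g^t\bar\lambda_0g.
\]
Its differential at $1$ is $x\mapsto x^t\bar\lambda_0+\bar\lambda_0x$, which sends
$\frac12\bar\lambda_0^{-1}s$ to $s$. So the image contains a non-empty open set.

The $\Q$-polarizations are dense in $\Sigma\otimes\Q_p$. Indeed, if $s\in\Sigma$ and
$\theta$ is a polarization, then $s+p^n\theta$ is a $\Q$-polarization for large $n$,
and it tends $p$-adically to $s$. Hence $\lambda=g^t\bar\lambda_0g$ is a
$\Q$-polarization for some $g$. Multiplying $g$ by an integer, we may assume that it
is an isogeny. Let $u\colon\bar B\to\bar B'=\bar B/\ker g$ be the quotient map, and
identify $\bar B'[p^\infty]$ with $\bar Y$ so that $u$ induces $g$. Then
$\lambda'=(u^t)^{-1}\lambda u^{-1}$ is a $\Q$-polarization of $\bar B'$ inducing
$\bar\lambda_0$.

{\bf Step 3.} Choose $n>0$ such that $n\lambda'$ is a polarization. By the Serre--Tate
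theorem \cite[Theorem 1.2.1]{Ka81}, the pair $(Y,n\lambda_0)$ determines a formal
abelian scheme $\mathcal{B}$ over $\cO_k$ lifting $\bar B'$, together with a
homomorphism $\mathcal{B}\to\mathcal{B}^t$ lifting $n\lambda'$. The pull-back of the
Poincar\'e bundle along its graph is ample on $\bar B'$. By Grothendieck's existence
theorem, $\mathcal{B}$ comes from an abelian scheme. Its generic fibre $A$ satisfies
$V_p(A)=V_p(Y)$, which has $V$ as a direct summand.
\end{proof}

\section{Kummer-faithfulness without Galois assumptions}

In this section, we prove Theorems \ref{general} and \ref{Lie}.

\subsection{Criterion for algebraic extensions}

Let $V$ be a test representation of $G_k$, and let $W$ be an extension of $\Q_p$ by
$V$. For an algebraic extension $L/k$, there is an exact sequence
\[
0\to V^{G_L}\to W^{G_L}\to\Q_p\to H^1(L,V),
\]
in which $1$ maps to the class of $W$. Since $V^{G_k}=0$, the condition in (P) for the
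pair $(k,V)$ is equivalent to
\begin{equation}\label{Pprime}
W^{G_{Kk}}=W^{G_k}\quad\text{for every de Rham extension $W$ of $\Q_p$ by $V$.}
\end{equation}
For a finite extension $k'/k$, we have $V^{G_{k'}}=0$ and restriction on $H^1$ is
injective, so $W^{G_{k'}}=W^{G_k}$. Hence, if the condition fails for $(k,V)$, then it
fails for $(k',V)$.

\begin{lemma}\label{devissage}
Assume {\rm (P)}. Let $W$ be a de Rham representation of $G_k$. Let $W_0$ be a
subrepresentation whose composition factors are test representations, and suppose
that $G_k$ acts trivially on $W/W_0$. Then $W^{G_{Kk}}=W^{G_k}$.
\end{lemma}

\begin{proof}
Let $w\in W^{G_{Kk}}$. We may assume that $w$ generates $W$, so that
$\dim W/W_0\le1$. It suffices to show $W_0=0$. Suppose not, and divide $W$ by a maximal
proper subrepresentation of $W_0$. The quotient $\bar W$ is either a test
representation $V$, or a de Rham extension of $\Q_p$ by a test representation $V$. By
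(P) and \eqref{Pprime}, the image of $w$ in $\bar W$ is fixed by $G_k$. This image
generates $\bar W$, so $G_k$ acts trivially on $V$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In the first two steps, we assume that $K$ is Kummer-faithful. Then the $\ell$-primary
torsion of any semi-abelian variety over a finite extension of $K$ is finite, since
otherwise it would contain $\Q_\ell/\Z_\ell$.

{\bf Step 1.} We prove (T). Let $\ell\ne p$. If $\ell^\infty$ divides the residue
degree of $K/\Q_p$, then $K(\mu_\ell)\supset\mu_{\ell^\infty}$, which is impossible.
Suppose that $\ell^\infty$ divides the ramification index, and let $m$ be the order of
$\mu_{\ell^\infty}(K)$. The unit group of a $p$-adic field is the product of its
$\ell$-power roots of unity and an $\ell$-divisible group. Hence for every $n$ we can
write $p^m=y_n^{\ell^n}$ with $y_n\in K$. The point $y_n$ has order $\ell^n$ on the
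Tate curve with parameter $p^m$. This is again impossible.

{\bf Step 2.} We prove (P). Put $L=Kk$. Let $V$ be a Weil representation, and take $A$
as in Proposition \ref{realize}. Then $V^{G_L}\subset V_p(A)^{G_L}=0$. Suppose that a
non-zero class in $H^1_g(k,V)\subset H^1_g(k,V_p(A))$ vanishes over $L$. By (A1), a
non-zero multiple of it equals $\kappa_k(x)$, where $x\ne0$ lies in a subgroup of
$A(k)$ isomorphic to a power of $\Z_p$. The point $x$ is $\ell$-divisible for all
$\ell\ne p$, and some $p^mx$ is $p$-divisible in $A(L)$. So $p^mx$ is a non-zero
divisible point, a contradiction.

Next let $V=\Q_p(1)$. Again $V^{G_L}=0$. By Kummer theory, every line in
$H^1(k,\Q_p(1))$ is spanned by some $\kappa_k(x)$, where $x\in k^\times$ is a principal
unit of infinite order or has positive valuation. Suppose $\kappa_L(x)=0$. Replacing
$x$ by a power, we may assume that it is $p$-divisible in $L^\times$. If $x$ is a
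principal unit, it is then divisible. Otherwise, the Tate curve with parameter $x$ has
infinite $p$-primary torsion over $L$. Both are impossible.

{\bf Step 3.} From now on we assume (T) and (P). By \cite[Proposition 2.3]{Oz25}, it
suffices to test Kummer-faithfulness on tori and on abelian varieties. So let $A$ be
$\mathbb{G}_m$ or an abelian variety over a finite extension $L/K$, and let $x\in A(L)$
be divisible. We may assume that $L=Kk$, with $A$ and $x$ defined over $k$, and we may
enlarge $k$ freely.

For $\ell\ne p$, the group $A(L)[\ell^\infty]$ is finite. Indeed,
$\Gal(k(A[\ell^\infty])/k)$ has an open pro-$\ell$ subgroup. So
$L\cap k(A[\ell^\infty])$ is finite over $k$ by (T), and $A$ has finite torsion over
this $p$-adic field. It now suffices to show
\begin{equation}\label{goal}
V_p(A)^{G_L}=0\quad\text{and}\quad\kappa_k(x)=0.
\end{equation}
Indeed, the second equality shows that $x$ is torsion. So $x$ is divisible in the group
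$A(L)_{\rm tor}$, all of whose primary components are finite, and thus $x=0$.

For $A=\mathbb{G}_m$, we obtain \eqref{goal} from (P) for $\Q_p(1)$, because
$\kappa_L(x)=0$ and $H^1_g(k,\Q_p(1))=H^1(k,\Q_p(1))$ \cite[Example 3.9]{BK90}.

{\bf Step 4.} Let $A$ be an abelian variety. As in \cite[Section 2]{Oz23}, we use the
uniformization (A2). Let $W$ be the extension of $\Q_p$ by $V_p(A)$ with class
$\kappa_k(x)$. It is de Rham by (A1). Since $H^1(k,\Lambda)=0$, the point $x$ lifts to
$S(k)$. So $\kappa_k(x)$ comes from $H^1(k,V_p(S))$, and $G_k$ acts trivially on
$W/V_p(S)$. Lemma \ref{devissage} gives $W^{G_L}=W^{G_k}$. Therefore
$V_p(A)^{G_L}=V_p(A)^{G_k}=0$. Moreover, $W$ splits over $L$, and hence over $k$. This
proves \eqref{goal}.
\end{proof}

Over number fields, Asayama \cite{As26} obtained Kummer-faithful infinite algebraic
extensions with finitely generated absolute Galois group. There are none over $\Q_p$.

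\begin{corollary}
Let $K$ be a Kummer-faithful algebraic extension of $\Q_p$. If $G_K$ is topologically
generated by $e$ elements, then $[K:\Q_p]<e$.
\end{corollary}

\begin{proof}
A cocycle is determined by its values on generators, so $\dim H^1(K,\Q_p(1))\le e$.
For a $p$-adic field $k\subset K$, the space $H^1(k,\Q_p(1))$ has dimension
$[k:\Q_p]+1$, and it injects into $H^1(K,\Q_p(1))$ by (P).
\end{proof}

\subsection{Subfields of $p$-adic Lie extensions}

Let $k\subset K\subset\tilde K$, $\fg$, $\fh$, $U$ and $J$ be as in the Introduction.
Put $\cG=\Gal(\tilde K/k)$, and let $\fin\subset\fg$ be the Lie algebra of its inertia
subgroup. We recall Sen's theorem \cite[Theorems 11 and 12]{Se80}.
\begin{itemize}
\item[(S1)] For every representation $W$ of an open subgroup of $\cG$, the element
$\Theta\in\fg_C$ acts on $W_C$ as the Sen operator of $W$.
\item[(S2)] $\fin$ is the smallest subspace of $\fg$ whose $C$-span contains $\Theta$.
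\end{itemize}
A representation is Hodge--Tate if and only if its Sen operator is semisimple with
integer eigenvalues, and these are then its weights. So (S1) shows that $W$ is
Hodge--Tate with weights in $\{0,1\}$ if and only if $JW=0$.

Let $G_{\Q_p}$ act on $U_C$ through the coefficients. We call the elements
$\gamma\Theta$ $(\gamma\in G_{\Q_p})$ the {\it conjugates} of $\Theta$. Since $J_C$ is
stable under this action, each conjugate is idempotent modulo $J_C$. Put
$\tilde M_K=U/(J+U\fh)$. Since $J\subset\fg U$, we have an exact sequence of
$\fg$-modules
\[
0\to M_K\to\tilde M_K\to\Q_p\to0.
\]

\begin{lemma}\label{dimension}
If the residue field of $K$ is finite, then $\dim\tilde M_K\le2^N$.
\end{lemma}

\begin{proof}
The $C$-span of the conjugates of $\Theta$ is stable under $G_{\Q_p}$, so it is defined
over $C^{G_{\Q_p}}=\Q_p$. By (S2), it equals $\fin_C$. The finiteness of the residue
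field gives $\fg=\fin+\fh$. Hence we can choose conjugates $\Theta_1,\dots,\Theta_N$
which form a basis of $\fg_C/\fh_C$. By the Poincar\'e--Birkhoff--Witt theorem, the
monomials $\Theta_1^{a_1}\cdots\Theta_N^{a_N}$ span $(U/U\fh)_C$. The ideal $J_C$ is
two-sided and contains each $\Theta_i^2-\Theta_i$. So the monomials with all
$a_i\in\{0,1\}$ span $(\tilde M_K)_C$.
\end{proof}

\begin{lemma}\label{quotient}
Assume that the residue field of $K$ is finite.
\begin{itemize}
\item[{\rm (1)}] If the condition in {\rm (P)} fails for a pair $(k',V)$, then $M_K$ has
a simple quotient which, on an open subgroup of $G_{k'}$, is a subquotient of $V$.
\item[{\rm (2)}] If some quotient of $M_K$ is a test module, then {\rm (P)} fails.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We may assume $k'\supset k$. By \eqref{Pprime} and the remark after it, there are a
de Rham extension $W$ of $\Q_p$ by $V$ and a vector $w\in W^{G_{Kk'}}$ which is fixed by
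no open subgroup of $G_{k'}$. Let $W'$ be the subrepresentation generated by $w$. The
normal subgroup $G_{\tilde Kk'}$ of $G_{k'}$ fixes $w$, so it acts trivially on $W'$.
Thus $W'$ is a representation of an open subgroup of $\cG$.

We have $JW'=0$, $\fh w=0$ and $\fg w\ne0$. Also $\fg W'\subset V\cap W'$, since
$W'/(V\cap W')$ is trivial. Hence $u\mapsto uw$ defines a non-zero $\fg$-linear map
$M_K\to V\cap W'$. Any simple quotient of its image has the required property.

(2) Let $V=M_K/M'$ be a test module. Put $W=\tilde M_K/M'$, and let $w\in W$ be the
image of $1$. Then $\fh w=0$. So, for large $k'$, the module $W$ is a representation of
$G_{k'}$, it is an extension of $\Q_p$ by the test representation $V$, and
$w\in W^{G_{Kk'}}$. Since $JW=0$, the representation $W$ is Hodge--Tate with weights in
$\{0,1\}$. It is de Rham by Lemma \ref{HTdR}. The vector $w$ generates $W$ and
$\dim W\ge2$, so $w\notin W^{G_{k'}}$. Thus \eqref{Pprime} fails.
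\end{proof}

\begin{proof}[Proof of Theorem \ref{Lie}]
(1) The conditions are necessary by Theorem \ref{general}, and because subfields of $K$
inherit Kummer-faithfulness. Conversely, suppose that $K$ satisfies (T) and is not
Kummer-faithful. Then \eqref{Pprime} fails for some $k$, $V$ and $W$. Let $\tilde K$ be
the $p$-adic Lie extension of $\Q_p$ cut out by
$\mathrm{Ind}_{G_k}^{G_{\Q_p}}W$. It contains $k$, and $G_{\tilde K}$ acts trivially on
$W$. For $K'=K\cap\tilde K$, we have
\[
G_{K'k}=(G_KG_{\tilde K})\cap G_k=G_{Kk}G_{\tilde K}.
\]
Hence $W^{G_{K'k}}=W^{G_{Kk}}\ne W^{G_k}$, and $K'$ is not Kummer-faithful.

(2) Since $\cG$ has an open pro-$p$ subgroup, (T) holds. For the same reason, if the
residue field of $K$ is infinite, then $K$ contains the unramified $\Z_p$-extension of
$\Q_p$. Let $\beta\in\Z_p^\times$ be the unit root of $T^2-T+p$. The unramified
character of $G_{\Q_p}$ sending the arithmetic Frobenius to $\beta$ is a Weil
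representation, and it then has finite image on $G_K$. So (P) fails. If the residue
field is finite, the assertions follow from Lemmas \ref{dimension} and \ref{quotient}
and Theorem \ref{general}.
\end{proof}

\section{Kummer-faithfulness of extensions attached to formal groups}

The aim of this section is to compute the simple quotients of $M_K$ for the fields of
Theorems \ref{formal} and \ref{tower}.

\subsection{Division fields of one-dimensional formal groups}

We use the notation of Theorem \ref{formal}, and put $K=\tilde K=k(F[p^\infty])$ and
$V=V_p(F)$. We have $V_C=\bigoplus_{\sigma\in\Gamma_E}V_\sigma$ with
$V_\sigma=V\otimes_{E,\sigma}C$. The description of $\fg$ below is due to Serre
\cite{Se67} and Sen \cite{Se73}. We include the short argument.

\begin{lemma}\label{open}
The Frobenius of $V$ is semisimple, and $\fin=\fg=\End_E(V)$. Each conjugate of $\Theta$
is an idempotent of rank one in a single factor of
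$\fg_C=\prod_\sigma\mathfrak{gl}(V_\sigma)$, and every factor contains a conjugate.
\end{lemma}

\begin{proof}
Let $h$ be the height of $F$. The isocrystal $\Dc(V^\vee)$ has dimension $h$ and slope
$1/h$, so it is simple over every extension of the residue field. Hence the Frobenius
lies in a division algebra and is semisimple. It also follows that $V$ is a simple
$\fg$-module. By \cite{Ta67}, its commutant is $E$, and $\Theta$ is an idempotent of
rank one on $V_C$. By the density theorem, each $V_\sigma$ is a simple $\fg_C$-module.

Since $\Theta$ commutes with $E$, it is non-zero on exactly one $V_\tau$. Write
$V_\tau=D\oplus H$, where $D$ is its image and $H$ its kernel on $V_\tau$. Decompose
$\fg_C=\fg_{-1}\oplus\fg_0\oplus\fg_1$ under $\mathrm{ad}\,\Theta$. Then
$\fg_{-1}\subset\Hom(D,H)$ and $\fg_1\subset\Hom(H,D)$. The subspace $D+\fg_{-1}D$ is a
submodule of $V_\tau$. As $\dim D=1$, this gives $\fg_{-1}=\Hom(D,H)$. Dually,
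$\fg_1=\Hom(H,D)$. These two spaces and $\Theta$ lie in the ideal $\fin_C$, and they
generate $\mathfrak{gl}(V_\tau)$. Since $G_{\Q_p}$ permutes the factors transitively,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
Since $\fin=\fg$, the residue field of $K$ is finite. Since $\fh=0$, every non-trivial
simple $\fg$-module killed by $J$ is a quotient of $M_K=\fg U/J$. By Theorem \ref{Lie},
we must decide when some simple module killed by $J$ is a test module.

A finite-dimensional simple $\fg_C$-module has the form $\bigotimes_\sigma W_\sigma$,
with $W_\sigma$ a simple $\mathfrak{gl}(V_\sigma)$-module. Suppose that it is killed by
$J$. By Lemma \ref{open}, the matrix $\mathrm{diag}(1,0,\dots,0)$, in a suitable basis
of $V_\sigma$, acts on $W_\sigma$ with eigenvalues in $\{0,1\}$. The set of weights is
stable under permutation of coordinates, so all their coordinates lie in $\{0,1\}$.
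Hence the highest weight is $(1,\dots,1,0,\dots,0)$, and the module is
\[
W(r)=\bigotimes_{\sigma\in\Gamma_E}{\bigwedge}^{r_\sigma}V_\sigma
\qquad(0\le r_\sigma\le m).
\]
Conversely, all conjugates of $\Theta$ act idempotently on each $W(r)$.

So the simple $\fg$-modules killed by $J$ are the modules $V(r)$, where $V(r)_C$ is a sum
of $G_{\Q_p}$-conjugates of $W(r)$. Each $V(r)$ occurs in a tensor power of $V$. Hence,
over a suitable finite extension $k'/k$, it is crystalline with semisimple Frobenius and
weights in $\{0,1\}$. Let $f'$ be the residue degree of $k'/k$. Since $\Dc$ is a tensor
functor, the Frobenius eigenvalues of $V(r)$ are the $G_{\Q_p}$-conjugates of the numbers
\[
\Bigl(\prod_\sigma\prod_{j\in I_\sigma}a_{\sigma,j}\Bigr)^{f'}
\qquad(\#I_\sigma=r_\sigma).
\]
Thus some $V(r)$ gives a Weil representation if and only if (b) holds.

If $V(r)$ gives $\Q_p(1)$, then all conjugates of $\Theta$ act on it by $1$. This forces
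$r_\sigma=m$ for all $\sigma$, that is, $V(r)=\det V$. The character $\chi^{-1}\det V$ is
unramified, with Frobenius $q^{-1}\prod_{\sigma,j}a_{\sigma,j}$. It has finite order if
and only if (a) holds.
\end{proof}

\begin{remark}\label{attained}
For $K=k_\pi$ we have $N=[k:\Q_p]$. Let $\chi_\pi$ be the Lubin--Tate character. By the
proof above and Lemma \ref{dimension}, $M_K\otimes\Qbar$ is the sum of the $2^N-1$
characters $\prod_\sigma(\sigma\circ\chi_\pi)^{r_\sigma}$ with
$0\ne r\in\{0,1\}^{\Gamma_k}$. So the bound in Theorem \ref{Lie} is sharp.
\end{remark}

\subsection{Examples of non-Galois towers}

\begin{proof}[Proof of Theorem \ref{tower}]
{\bf Step 1.} We determine $\fg$ and $\fh$. Identify the Tate module of $F$ with $\cO_k$,
and let $c\colon G_k\to\cO_k$ be the Kummer cocycle $c(g)=(gx_n-_Fx_n)_n$. Then
$G_K=\{g\mid c(g)=0\}$. The class of $c$ in $H^1(k,V_p(F))$ is non-zero, because
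$F(\mathfrak{m}_k)$ is a finitely generated $\Z_p$-module and $x_0$ has infinite order.
Let $W_c=V_p(F)\oplus\Q_pw_c$, with $gw_c=w_c+c(g)$, be the corresponding extension. It is
crystalline \cite[Example 3.10.1]{BK90}.

Let $\tilde K$ be the field cut out by
$(c,\chi_\pi)\colon G_k\to\cO_k\rtimes\cO_k^\times$. The group $c(G_{k_\pi})$ is stable
under $\cO_k^\times$, so it is an ideal of $\cO_k$. It is non-zero, since otherwise the
class of $c$ would come from $H^1(\cO_k^\times,k)=0$. Hence the image of $G_k$ is open, and
\[
\fg=\fn\rtimes\fh,\qquad\fh=k,\qquad\fn\simeq V_p(F)\ \text{as $\fg$-modules}.
\]
The ideal $\fin$ surjects onto $\fg/\fn$, so it contains $[\fin,\fn]=\fn$. Thus
$\fin=\fg$, and $\tilde K$ has finite residue field.

We have $U/U\fh=\Sym(\fn)$, and $1\in\fh$ acts on $\Sym^j(\fn)$ by $j$. So every
finite-dimensional quotient of $U/U\fh$ is a quotient of
$Q_n=\Sym(\fn)/\Sym^{>n}(\fn)$ for some $n$. Now $\fh w_c=0$, the algebra $\fn$ kills
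$V_p(F)$, and $y\mapsto yw_c$ is an isomorphism $\fn\to V_p(F)$. It follows that
$1\mapsto w_c^n$ defines an isomorphism of $\fg$-modules
\begin{equation}\label{sym}
Q_n\simeq\Sym^n(W_c).
\end{equation}

{\bf Step 2.} We prove (2) and (3). The algebra $\fn$ acts nilpotently on
$M_K=\fn\tilde M_K$, and so it kills every simple quotient. The module $M_K/\fn M_K$ is a
quotient of the simple module $\fn\simeq V_p(F)$. On the other hand, $JW_c=0$, and
$u\mapsto uw_c$ maps $M_K$ onto $V_p(F)$. Hence $V_p(F)$ is the only simple quotient of
$M_K$.

The Frobenius of $V_p(F)$ is semisimple with eigenvalues $\sigma(\pi)$. So $V_p(F)$ is a
Weil representation exactly when $\pi\in W(q)$. It agrees with $\Q_p(1)$ on an open
subgroup exactly when $k=\Q_p$ and $\pi/p$ is a root of unity. Now (2) follows from
Theorem \ref{Lie}. If $\pi\in W(q)$, the second case does not occur. Lemma
\ref{quotient} (1) then shows that the condition in (P) holds for $\Q_p(1)$ over every
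$p$-adic field. This and (T) are all that Step 3 of the proof of Theorem \ref{general}
used for $\mathbb{G}_m$, so we obtain (3).

{\bf Step 3.} We prove (1). The roots of unity in $L$ embed into the torsion of a Tate
curve over $L$, so it suffices to treat abelian varieties $A$. We may assume that
$L=Kk'$ with $k'\supset k$, and that (A2) holds over $k'$. Wild inertia acts trivially on
the prime-to-$p$ torsion of a semistable abelian variety. The maximal tame subextension
of $\tilde Kk'/k'$ is finite, since $\tilde Kk'/k'$ is a $p$-adic Lie extension with finite
residue field. So the prime-to-$p$ torsion of $A(L)$ is finite by (A1).

Suppose that $0\ne w\in V_p(A)^{G_L}$. As in Lemma \ref{quotient}, $G_{\tilde Kk'}$ acts
trivially on the subrepresentation generated by $w$, and $\fh w=0$. Hence $W'=Uw$ is a
non-zero quotient of some $Q_n$. In particular, $W'/\fn W'$ is the trivial module
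$\Q_p$. Enlarge $k'$. By \eqref{sym}, $W'$ becomes a crystalline subrepresentation of
$V_p(A)$ with a trivial quotient. By (A3), it lies in $V_p(S)$, which has no trivial
composition factor. This contradiction shows that $A(L)[p^\infty]$ is finite.
\end{proof}

\section{Kummer-faithfulness of Galois extensions}

In this section, we prove Theorem \ref{Galois}. The use of Frobenius weights on
determinants follows \cite{KT13} and the norm arguments of \cite{Oz20}, \cite{Oz23}. The
point here is that a power of the determinant descends to $\Q_p$, whatever the Galois
group of $K$ may be.

\begin{lemma}\label{det}
Let $V\ne0$ be a crystalline representation of $G_k$ whose Frobenius eigenvalues lie in
$\mathcal{W}$. There is a $\Z_p$-extension $Z(V)$ of $\Q_p$, either unramified or
exceptional, with the following property. An algebraic extension $K$ of $\Q_p$ contains
$Z(V)$ if and only if $\det V$ has finite image on $G_{Kk}$.
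\end{lemma}

\begin{proof}
Let $d$ be the Hodge--Tate weight of $\det V$, and let $\alpha\in\mathcal{W}\cap\Q_p$ be
its Frobenius. Then $\chi^{-d}\det V$ is unramified and sends the arithmetic Frobenius to
$\alpha/q^d$. In particular, $fd=v_p(\alpha)\ge0$. Define
$\eta\colon G_{\Q_p}\to\Z_p^\times$ by
\[
\eta(\Art(y))=\alpha^{v_p(y)}y^{-fd}\qquad(y\in\Q_p^\times).
\]
Thus $\chi^{-fd}\eta$ is unramified and sends the arithmetic Frobenius of $\Q_p$ to
$\alpha/q^d$. So $\eta|_{G_k}=(\det V)^f$. The image of $\eta$ is infinite; for $d=0$ this
holds because $\alpha$ is not a root of unity.

Let $Z(V)$ be the $\Z_p$-extension cut out by $\log\eta$. Then $Z(V)\subset K$ if and only
if $\eta(G_K)$ is finite, which gives the required property. If $d=0$, then $Z(V)$ is
unramified. If $d>0$, then $\alpha\in p\Z_p$ and $\eta(\Art(\alpha))=1$, so
$Z(V)=Z_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Galois}]
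We begin with (2). Let $\nu\in W(p^w)\cap p\Z_p$, and put $a=v_p(\nu)$. Since $p^w/\nu$ is an
algebraic integer, we have $1\le a\le w$. Let $k_1\subset k$ be the unramified extensions of
$\Q_p$ of degrees $a$ and $aw$. Choose a uniformizer $\pi$ of $k_1$ with
$\Nr_{k_1/\Q_p}(\pi)=\nu$. Each embedding of $k_1$ has $w$ extensions to $k$. Put
$r_\sigma=1$ for exactly $a$ of them, and $r_\sigma=0$ for the others. Then
\[
\prod_{\sigma\in\Gamma_k}\sigma(\pi)^{r_\sigma}=\nu^a\in W(p^{aw}).
\]
Hence the $\Q_p$-representation $V_\nu$ underlying the character
$\prod_\sigma(\sigma\circ\chi_\pi)^{r_\sigma}\colon G_k\to k^\times$ is a Weil
representation. It is trivial on $G_{k_\pi}$, so $k_\pi$ is not Kummer-faithful.

The group $\Gal(k^{\rm ab}/k_\pi)$ is topologically generated by $\Art(\pi)$. This element
acts trivially on $Z_\nu$, since $\Nr_{k/\Q_p}(\pi)=\nu^w$. So $Z_\nu\subset k_\pi$. The
composite of two distinct $\Z_p$-extensions of $\Q_p$ contains the unramified one, whereas
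$k_\pi$ has finite residue field. This proves (2). By Lemma \ref{det}, it also shows that
$Z(V_\nu)=Z_\nu$.

We turn to (1). Suppose that $Z_\nu\subset K$. By Lemma \ref{det}, the character
$\det V_\nu$ is trivial on $G_{Kk'}$ for some finite extension $k'/k$. Take $A$ as in
Proposition \ref{realize} for $V_\nu$, and put $i=\dim V_\nu$. Then $(\det V_\nu)^\vee$ is a
direct summand of $H^i(A_{\Qbar},\Q_p)=\bigwedge^iV_p(A)^\vee$, so (b) fails. Thus (b)
implies (a).

Now assume (a). Let $k$ denote any $p$-adic field so large that $Kk/k$ is Galois. The field
$K$ does not contain the unramified $\Z_p$-extension, since its residue field is
quasi-finite. Hence Lemma \ref{det} gives the following.
\begin{itemize}
\item[$(*)$] $G_{Kk}$ acts non-trivially on every non-zero crystalline representation of
$G_k$ with Frobenius eigenvalues in $\mathcal{W}$.
\end{itemize}
The dual of $H^i(\mathcal{X}_{\Qbar},\Q_p)$ is crystalline \cite{Fa89}, with Frobenius
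eigenvalues in $W(q^i)$ \cite{KM74}. Applying $(*)$ to the dual of the subrepresentation
$H^i(\mathcal{X}_{\Qbar},\Q_p)^{G_{Kk}}$, we obtain (b).

It remains to check (P) and (T). For a test representation $V$ of $G_k$, $(*)$ gives
$V^{G_{Kk}}=0$. By inflation and restriction, $H^1(k,V)\to H^1(Kk,V)$ is then injective. It
suffices to check (P) for large $k$, so (P) holds. Finally let $\ell\ne p$. The tame inertia
group of a finite Galois extension of $p$-adic fields embeds into the multiplicative group of
the larger residue field. So, if $\ell^\infty$ divided the ramification index of $K$, then the
residue field of $K$ would contain $\mu_{\ell^\infty}$ and would not be quasi-finite. Hence
(T) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In case (i), the residue field of $K$ is finite and $K$ contains no $\Z_p$-extension of
$\Q_p$.

In case (ii), the residue degree of $K/k$ divides the valuation of $x$. Suppose that
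$Z_\nu\subset K$. Then $y=\Nr_{k/\Q_p}(x)$ is a norm from all layers of $Z_\nu$, and so is the
unit $y^{v_p(\nu)}\nu^{-v_p(y)}$. Since $Z_\nu$ is ramified, this unit is a root of unity. Thus
$y^{v_p(\nu)}\in\mathcal{W}$, contrary to the assumption.

In case (iii), let $Z$ run through the exceptional $\Z_p$-extensions and the unramified
$\Z_\ell$-extensions of $\Q_p$ for all primes $\ell$. The groups $G_{Zk}$ form a countable
family of closed subgroups of infinite index in $G_k$, so their union has measure zero. If
$\sigma$ lies outside it, then $K$ contains no such $Z$. Hence its residue field is
quasi-finite, and Theorem \ref{Galois} (1) applies.
\end{proof}

\begin{remark}
The conditions in Theorem \ref{Galois} (1) are strictly stronger than Kummer-faithfulness. Let
$\beta$ be the unit root of $T^2-T+p$, and put $\pi=p\beta\in W(p^3)$. The field $(\Q_p)_\pi$
contains $Z_\pi$, and it is Kummer-faithful by Theorem \ref{formal}. Together with Theorem
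\ref{Galois} (2), this shows that the $\Z_p$-extensions of $\Q_p$ contained in $K$ do not
determine whether $K$ is Kummer-faithful. For fields containing an exceptional extension, the
question is decided by Theorem \ref{Lie}.
\end{remark}

\end{document}
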